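\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Witt}{\mathfrak{W}}
\newcommand{\wgen}{\mathsf{L}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\tr}{tr}

\title[Modules in Khovanov--Rozansky homology]{The Witt algebra determines which modules occur in Khovanov--Rozansky homology}
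\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the direct summands of the rational Khovanov--Rozansky $\gl_N$-homology of links. A finite-dimensional graded module over the basepoint algebra $\Q[x_1,\dots,x_m]/(x_i^N)$ is such a summand if and only if the Witt operators lift to it. In particular, every finite-dimensional graded module occurs in Khovanov homology. Over the ring of symmetric polynomials, the same criterion holds for modules supported where all roots coincide, and it holds to every finite order for arbitrary finitely generated modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the strength of Khovanov--Rozansky homology \cite{KR08} lies in its module structures. Basepoint operators detect unlinks and split links \cite{HN13,LS22,Wan21}, and the theory over the ring of symmetric polynomials \cite{Kra10} governs the deformations behind genus bounds \cite{LL16}. These modules are not arbitrary. Witt algebra actions were found on triply graded homology by Khovanov and Rozansky \cite{KR16} and on foams by Qi, Robert, Sussan and Wagner \cite{QRSW24}. Gu\'erin and Roz \cite{GR25} then showed that the Lie algebra $\Witt$ of polynomial vector fields on the line acts on $\gl_N$-homology, extending the $\mathfrak{sl}_2$-action of \cite{QRSW23}. They point out that general structural results on the resulting modules are lacking. In this paper we prove a converse to their theorem: Witt symmetry is the only restriction on the summands of ordinary $\gl_N$-homology.

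Fix $N\geq 2$. Let $R_N=\Q[X_1,\dots,X_N]^{S_N}$, let $f(x)=\prod_i(x-X_i)$, and for $m\geq 0$ put
\[
A_m=R_N[x_1,\dots,x_m]/(f(x_1),\dots,f(x_m)),\qquad
\Ab_m=\Q[x_1,\dots,x_m]/(x_1^N,\dots,x_m^N).
\]
Let $L$ be an oriented link in which $m$ of the components are marked. Its $R_N$-linear homology $\KR_N(L;R_N)$ is an $A_m$-module, and its ordinary homology $\KR_N(L;\Q)$ is an $\Ab_m$-module. A graded module \emph{occurs} in one of these theories if, up to a grading shift, it is a direct summand of a homology group $\KR^d_N$ of some such link.

The generator $\wgen_n$ of $\Witt$, for $n\geq -1$, acts on $A_m$ by the derivation that sends each variable $z\in\{X_i,x_j\}$ to $-z^{n+1}$. For $n\geq0$ it also acts on $\Ab_m$. A homogeneous derivation $\partial$ \emph{lifts} to a graded module $M$ if there is a $\Q$-linear map $\nabla\colon M\to M$ of the same degree with
\[
\nabla(gv)=\partial(g)v+g\nabla(v).
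\]
Lifts are not required to satisfy any bracket relations, so their existence is a finite problem in linear algebra.

\begin{thm}\label{thm-ordinary}
A finite-dimensional graded $\Ab_m$-module occurs in ordinary $\gl_N$-homology if and only if $\wgen_1,\dots,\wgen_{N-2}$ lift to it.
\end{thm}

For $N=2$ the condition is empty. So every finite-dimensional graded module over $\Q[x_1,\dots,x_m]/(x_i^2)$ is a summand of the Khovanov homology of a link.

\begin{thm}\label{thm-linear}
Let $M$ be a finitely generated graded $A_m$-module supported over the line $X_1=\dots=X_N$. The following are equivalent.
\begin{enumerate}
\item $M$ occurs in $R_N$-linear $\gl_N$-homology.
\item $M$ is a direct summand of a graded $A_m$-module on which $\Witt$ acts by lifts of the $\wgen_n$.
\item $\wgen_{-1},\wgen_0,\dots,\wgen_{N-2}$ lift to $M$.
\end{enumerate}
\end{thm}

Let $\mathfrak m\subset R_N$ be the ideal of this line. For arbitrary supports the criterion holds to every finite order.

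\begin{cor}\label{cor-order}
Let $M$ be a finitely generated graded $A_m$-module. Then $\wgen_{-1},\dots,\wgen_{N-2}$ lift to $M$ if and only if $M/\mathfrak m^kM$ occurs in $R_N$-linear homology for every $k$.
\end{cor}

\begin{rmk}
Our links have many unmarked components, and we do not prove the analogous statements for knots. The theorems realize modules. They do not assert that a prescribed $\Witt$-action on a module is realized.
\end{rmk}

Earlier realization results concern abelian groups or particular families of complexes. Mukherjee and Sch\"utz found arbitrarily large torsion in Khovanov homology \cite{MS21}, and every finitely generated abelian group is now known to be a summand \cite{Tor26}. Families of summands of the universal Khovanov complex are constructed in \cite{ILM21}. Our theorems are closer in spirit to Vakil's Murphy's law \cite{Vak06}, since we build arbitrary modules by wiring together copies of two fixed links.

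Several ingredients are borrowed. The complex of an antiparallel twist is due to Krasner \cite{Kra09}, and the idea that a long twist computes a derived tensor product is Rozansky's \cite{Roz10}. Lemma \ref{lem-shuffle} uses shuffling by lazy swaps, as studied in \cite{AH18}, and its functional is modelled on the designs used for Nullstellensatz degree bounds \cite{BCEIP98}.

We expect a second obstruction for modules of larger support when $N\geq4$; see Section \ref{sec-future}. It is absent for smaller $N$, which suggests the following.

\begin{conj}
For $N\leq3$, Theorem \ref{thm-linear} holds without the hypothesis on the support.
\end{conj}

\subsection{Outline}
Section \ref{sec-algebra} fixes notation and defines network ideals. Section \ref{sec-links} contains all of the topology: it realizes the quotient by any network ideal as a summand of link homology. Section \ref{sec-coordinates} integrates the Witt lifts to changes of coordinate. It deduces that a module with lifts is a summand of a module with a very simple presentation. Section \ref{sec-approx} simulates such presentations by networks, up to any given degree. Section \ref{sec-proofs} proves the main theorems and gives examples, and Section \ref{sec-future} lists what remains open.

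\section{Algebraic Background}\label{sec-algebra}

\subsection{Conventions}
All rings are commutative $\Q$-algebras. Variables have degree $1$, which is half their quantum degree. Complexes are cohomological. A \emph{retract} is a direct summand whose inclusion and projection need not respect gradings.

\subsection{Symmetric polynomials and basepoints}
Write $E_i$ and $P_i$ for the elementary symmetric polynomials and the power sums in $R_N$. For a finite set $S$ of variables put
\[
A_S=R_N[S]/(f(s):s\in S),\qquad \cO_S=A_S/(E_1),\qquad \Ab_S=A_S/(E_1,\dots,E_N).
\]
Let $R=R_N/(E_1)$ and $A=A_{x}=R_N[x]/(f)$. Define
\[
\Delta(x,y)=\frac{f(x)-f(y)}{x-y},
\]
and let $\epsilon\colon A\to R_N$ take the coefficient of $x^{N-1}$ in the basis $1,\dots,x^{N-1}$. The pairing $\epsilon(gg')$ is perfect. We have $A_{x,y}=A_y[x]/((x-y)\Delta)$, and both factors are monic in $x$. Consequently
\begin{equation}\label{eq-counit}
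\epsilon_x\bigl(g(x)\Delta(x,y)\bigr)=g(y),
\end{equation}
and the complex
\begin{equation}\label{eq-resolution}
\cdots\xrightarrow{\ \Delta\ }A_{x,y}\xrightarrow{x-y}A_{x,y}\xrightarrow{\ \Delta\ }A_{x,y}\xrightarrow{x-y}A_{x,y}
\end{equation}
is the minimal free resolution of $A=A_{x,y}/(x-y)$.

\subsection{The Witt algebra}
Since $\wgen_n(s-X_i)$ is divisible by $s-X_i$, the derivation $\wgen_n$ is well defined on $A_S$. For $n\geq0$ put
\[
\partial_n=-\wgen_n+\tfrac1NP_{n+1}\wgen_{-1},\qquad\text{so that}\qquad \partial_n(z)=z^{n+1}-\tfrac1NP_{n+1}
\]
for each variable $z$. These derivations kill $E_1$, so they act on $\cO_S$. On $\Ab_S$ we have $\partial_n=-\wgen_n$. The derivation $\partial_0$ lifts to every graded module, by the degree operator. A lift on a module induces a lift on any graded direct summand, by composing with the inclusion and the projection.

We use the following standard form of Taylor's formula twice.

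\begin{lem}\label{lem-taylor}
Let $\tau$ and $\nabla$ be operators on a $\Q$-vector space $V$, with $[\nabla,\tau]=1$ and $\nabla$ locally nilpotent. Then $\Q[\tau]\otimes\ker\nabla\to V$ is an isomorphism.
\end{lem}

\begin{proof}
The operator $\pi=\sum_i(-\tau)^i\nabla^i/i!$ projects onto $\ker\nabla$, and the inverse map is $v\mapsto\sum_i\tau^i\otimes\pi(\nabla^iv)/i!$.
\end{proof}

\subsection{Network ideals}

\begin{dfn}
A \emph{Hopf ideal} of $A_W$ is an ideal $(\Delta(x,y))$. A \emph{switch ideal} is an ideal
\[
\Sw(x_1,x_2;y_1,y_2)=(x_1+x_2-y_1-y_2,\ x_1x_2-y_1y_2).
\]
In both cases the variables belong to $W$ and may be repeated. A \emph{network ideal} is a finite sum of Hopf and switch ideals. Its images in $\cO_W$ and $\Ab_W$ have the same name.
\end{dfn}

For example, $(x-y)=\Sw(x,y;y,y)$ is a network ideal.

Let $\Sigma=\{x_1,x_2,y_1,y_2\}$ and $B=A_\Sigma/\Sw(x_1,x_2;y_1,y_2)$. Put
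\[
B_a=A_\Sigma/(x_1-y_1,\,x_2-y_2),\qquad B_b=A_\Sigma/(x_1-y_2,\,x_2-y_1),
\]
and let $\mu_a\colon B_a\to A$ and $\mu_b\colon B_b\to A$ identify all four variables.

\begin{lem}\label{lem-B}
We have $B=A_{x_1,x_2,y_1}/((y_1-x_1)(y_1-x_2))$. This algebra is $R_N$-free of rank $2N^2-N$, and there is an exact sequence
\begin{equation}\label{eq-B}
0\longrightarrow B\longrightarrow B_a\oplus B_b\xrightarrow{\mu_a-\mu_b}A\longrightarrow0.
\end{equation}
\end{lem}

\begin{proof}
Eliminate $y_2$, and put $\eta=y_1-x_1$ and $\Delta=\Delta(x_1,x_2)$. The second switch relation becomes $\eta^2=(x_2-x_1)\eta$. Modulo this relation, $f(y_1)=\Delta\eta$ and $f(y_2)=-\Delta\eta$. This proves the first claim and gives
\[
B=A_{x_1,x_2}\oplus(A_{x_1,x_2}/(\Delta))\,\eta.
\]
The map to $B_a\oplus B_b$ sends $1$ to $(1,1)$ and $\eta$ to $(0,x_2-x_1)$. Exactness now follows from \eqref{eq-resolution}.
\end{proof}

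\section{Networks in Link Homology}\label{sec-links}

\subsection{The link complex}
Let $C(D)$ be the $R_N$-linear complex of an oriented diagram $D$, defined by foam evaluation \cite{RW20}. The oriented smoothing of a crossing is placed in degree $0$. The other resolution has degree $-1$ for a positive crossing and $+1$ for a negative one. Ordinary homology is the homology of $C(D)\otimes_{R_N}\Q$. We use the following known facts.

\begin{enumerate}
\item[(F1)] $C(D)$ is a bounded complex of finitely generated free graded $R_N$-modules, and disjoint union of diagrams gives the tensor product. A set $S$ of marked points makes $C(D)$ a complex of $A_S$-modules. On homology, the action of a point depends only on its component, and the module structure is an isotopy invariant. The unknot has homology $A$ in degree $0$. See \cite{RW20,ETW18} and \cite[Section 3.2]{Wed25}.
\item[(F2)] Color each component of $D$ by an element of $\{1,\dots,N\}$. The degree of the coloring is the number of negative crossings between different colors, minus the number of positive ones. The $R_N$-rank of $H^d(C(D))$ is the number of colorings of degree $d$. This is the description of the deformation with distinct roots \cite{Gor04,RoW16}, applied to a generic point.
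\item[(F3)] $\Witt$ acts on $C(D)$ by chain maps which lift the derivations $\wgen_n$ of $A_S$ \cite{GR25}.
\end{enumerate}

\subsection{Antiparallel twists}
Let $T_k$ be the tangle of $k$ full twists on two oppositely oriented strands, with positive crossings when $k>0$. Write $\bI=T_0$. Let $\bU$ be the other crossingless tangle with these endpoints, and let $x,x'$ be the dots on its two arcs. We call $T_{\pm1}$ a \emph{clasp}.

\begin{lem}[{\cite{Kra09}; see also \cite[Theorem 5.5]{LL16}}]\label{lem-krasner}
For $k\geq1$ there are local homotopy equivalences
\begin{align*}
C(T_k)&\simeq\bigl[\bI\to\bU\xrightarrow{x-x'}\bU\xrightarrow{\Delta}\cdots\xrightarrow{\Delta}\bU\xrightarrow{x-x'}\bU\bigr]&&\text{in degrees }-2k,\dots,0,\\
C(T_{-1})&\simeq\bigl[\bU\xrightarrow{x-x'}\bU\to\bI\bigr]&&\text{in degrees }0,1,2.
\end{align*}
The unlabelled maps are saddles.
\end{lem}

\begin{proof}
The cited papers use matrix factorizations, so we check the statement for foams. The MOY isomorphisms write the terms of $C(T_k)$ as sums of shifts of $\bU$, together with one copy of $\bI$ in degree $-2k$. After Gaussian elimination, the copies of $\bU$ form a minimal complex $F$ of graded free modules over $\mathrm{End}(\bU)=A_{x,x'}$. Capping off both ends of the twist gives an unknot. Hence
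\[
0\to A\oplus F^{-2k}\to F^{-2k+1}\to\cdots\to F^0\to A_{x,x'}/(x-x')\to0
\]
is exact, and it stays exact when all $E_i$ are set to zero.

Over the Artinian ring $\Ab_{x,x'}$ a minimal differential kills the socle, so $F^{-2k}=0$. By minimality, $F$ agrees with \eqref{eq-resolution} in degrees above $-2k+1$. Counting $R_N$-ranks shows that it agrees in degree $-2k+1$ too. The map $\bI\to\bU$ is an $A$-multiple of the saddle, and exactness forces the multiple to be a unit. The second equivalence is dual to the case $k=1$.
\end{proof}

\subsection{Two blocks}

\begin{dfn}
A \emph{block} for an ideal $I\subset A_\Sigma$ consists of:
\begin{itemize}
\item a diagram $D$ with one marked point on each component, the marks being indexed by $\Sigma$ and adjacent to the unbounded region;
\item a class $\psi\in H^d(C(D))$, for some $d$, with $I\psi=0$;
\item a morphism $r\colon C(D)\to(A_\Sigma/I)[-d]$ in the derived category of $A_\Sigma$-modules, with $r(\psi)=1$.
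\end{itemize}
\end{dfn}

By Lemma \ref{lem-krasner}, the negative Hopf link has the complex $A\xrightarrow{0}A\xrightarrow{\Delta}A_{x,y}$. The projection to the last cokernel makes it a block for the Hopf ideal. The positive Hopf link has the complex $A_{x,y}\twoheadrightarrow A\xrightarrow{0}A$, so its homology lies in degrees $-2$ and $0$.

\begin{prop}\label{prop-switch}
There is a block for $\Sw(x_1,x_2;y_1,y_2)$.
\end{prop}

\begin{proof}
A plane graph with signed edges gives a link diagram: draw a counterclockwise circle at each vertex, and clasp the circles along each edge with the given sign. Replacing a clasp by $\bI$ deletes the edge. Replacing it by $\bU$ contracts the edge, if the edge is not a loop. A clasp on a loop bounding a face is removed by Reidemeister I moves. Two vertices joined by parallel edges give a two-strand torus link, whose linking number is the sum of the signs.

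Take a square with vertices $x_1,y_1,x_2,y_2$ in cyclic order, and make its four sides negative. Add a positive edge $x_1x_2$ inside the square and a positive edge $y_1y_2$ outside. Mark each circle on the side facing away from the square. One mark is enclosed by the outer edge; pull it out to the unbounded region on a finger that avoids the clasps. Call the diagram $D$. Split the sides into the pairs
\[
a=\{x_1y_1,\,x_2y_2\},\qquad b=\{x_1y_2,\,x_2y_1\}.
\]

Apply Lemma \ref{lem-krasner} to the four sides, and call the resulting complex $C$. It is filtered by states $\omega\in\{0,1,2\}^4$, which record the degree at each side. For a set $F$ of sides, let $C_F$ be the quotient complex of states vanishing on $F$. It computes the homology of the diagram in which the sides in $F$ are replaced by $\bU$.

\emph{Step 1: the quotients.} The diagrams for $F=a$, $b$ and $a\cup b$ are two-component unlinks. So $C_a$, $C_b$ and $C_{a\cup b}$ have homology only in degree $0$, equal to $B_a$, $B_b$ and $A\otimes A$. In the last module all four marks act through the first factor, which belongs to the outer circle.

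We claim that $H^0(C_a)\to H^0(C_{a\cup b})$ has image $\Delta\cdot(A\otimes A)$. Choose $e\in b$ and factor the map through $C_{a\cup e}$, the complex of an unknot. Filter $C_a$ by the degree at $e$. The three pieces are two unknots and a positive Hopf link, shifted by $0$, $1$ and $2$. The map $x-x'$ between the unknots vanishes on homology, and the Hopf link has no homology in degree $-1$. Hence $H^0(C_a)\to H^0(C_{a\cup e})$ is onto. Next filter $C_{a\cup e}$ by the degree at the remaining side. All three pieces are unlinks, so $H^0(C_{a\cup e})$ is the kernel of $x-x'$ on $A\otimes A$. The claim follows from \eqref{eq-resolution}.

The same argument applies to $b$. After rescaling generators, the two maps to $A\otimes A$ are therefore $\Delta\mu_a$ and $\Delta\mu_b$.

\emph{Step 2: the morphism $r$.} In the derived category, the quotient maps give $r_a\colon C\to B_a$ and $r_b\colon C\to B_b$ with $\Delta\mu_ar_a=\Delta\mu_br_b$. By \eqref{eq-counit}, the map $1\otimes\epsilon$ is an $A_\Sigma$-linear left inverse of $\Delta\colon A\to A\otimes A$. So $\mu_ar_a=\mu_br_b$. The triangle of \eqref{eq-B} then gives $r\colon C\to B$ lifting $(r_a,r_b)$.

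\emph{Step 3: the class $\psi$.} Let $K\subset C$ be the subcomplex of states that are nonzero somewhere on $a$ and somewhere on $b$. The exact sequence
\[
0\to C/K\to C_a\oplus C_b\to C_{a\cup b}\to0
\]
and Step 1 show that $H^0(C/K)=B$.

The graded piece of a state $\omega$ is the complex of a diagram with two positive clasps, shifted up by $|\omega|=\sum_e\omega_e$. Before the shift, it is homotopy equivalent to a complex of free $R_N$-modules in degrees $\geq-4$. Let $z$ be the number of sides with $\omega_e=2$. For a state of $K$ there are four cases.
\begin{itemize}
\item If $z\leq1$, the diagram is an unlink and $|\omega|\geq2$.
\item If $z=2$ and the deleted sides are adjacent, the diagram is a positive Hopf link and $|\omega|\geq4$.
\item If $z\geq3$, then $|\omega|\geq6$.
\item If $z=2$ and the deleted sides are opposite, they form $a$ or $b$. Hence $|\omega|\geq5$.
\end{itemize}
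In the first three cases the homology of the piece lies in degrees $\geq2$. In the last case it lies in degrees $\geq1$, and in degree $1$ it is a submodule of a free module. It follows that $H^0(K)=0$ and that $H^1(K)$ is torsion-free over $R_N$. We obtain an exact sequence
\[
0\to H^0(C)\xrightarrow{\ r\ }B\to H^1(K).
\]

There are $2N^2-N$ colorings in which $y_1,y_2$ carry the same multiset of colors as $x_1,x_2$. Each has degree $0$: either it is constant, or exactly two sides and both diagonals join different colors. By (F2) and Lemma \ref{lem-B}, the cokernel of $r$ is a torsion module. It embeds in $H^1(K)$, so it is zero. Take $\psi=r^{-1}(1)$.
\end{proof}

\subsection{Wiring}

\begin{thm}\label{thm-wiring}
Let $J\subset A_W$ be a network ideal. There are a link $L$ with components indexed by $W$ and an integer $d$ such that $A_W/J$ is an $A_W$-module retract of $\KR^d_N(L;R_N)$, and $\Ab_W/J$ is an $\Ab_W$-module retract of $\KR_N^d(L;\Q)$.
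\end{thm}

\begin{proof}
Take one block for each Hopf or switch summand of $J$, and place the blocks in disjoint disks. Let $\Sigma$ be the set of all their marks, $\mathcal X$ the tensor product of their complexes, $I\subset A_\Sigma$ the sum of their ideals, and $d$ the sum of their degrees. There is a map $w\colon\Sigma\to W$ with $J=w(I)A_W$.

The product of the classes is a class $\psi\in H^d(\mathcal X)$ killed by $I$. Take the derived tensor product of the morphisms $r$ over $R_N$, followed by the projection to top cohomology. This gives $r\colon\mathcal X\to(A_\Sigma/I)[-d]$ with $r(\psi)=1$.

In the unbounded region of the blocks, draw an unlink with one marked component for each element of $W$. For every $p\in\Sigma$, push a finger of the component $w(p)$ until its tip $p'$ runs alongside $p$ with the opposite orientation. The fingers may curl and cross each other, but they avoid the blocks. Let $\mathcal Y$ be the complex of this unlink diagram, and let $\Sigma'$ be the set of tips. By (F1), $\mathcal Y$ has homology only in degree $0$. Hence $\mathcal Y\cong A_W$ in the derived category of $A_{\Sigma'\sqcup W}$-modules, with $p'$ acting as $w(p)$.

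The two arcs at $p$ and $p'$ form a copy of $\bU$. Replace each such copy by $T_k$. This joins every block component to one unlink component, and gives a link $L_k$ with components indexed by $W$. Let $F_\infty$ be the resolution \eqref{eq-resolution}, and let $F_k$ consist of its last $2k$ terms. For $k\leq\infty$ put
\[
C_k=(\mathcal X\otimes_{R_N}\mathcal Y)\otimes_{A_{\Sigma\sqcup\Sigma'}}F_k^{\otimes\Sigma}.
\]
By Lemma \ref{lem-krasner}, $C(L_k)$ is $A_W$-linearly homotopy equivalent to a complex containing $C_k$. The quotient lies in degrees $\leq c-2k$, with $c$ independent of $k$, and so does $C_\infty/C_k$. For large $k$ we therefore have $\KR^d_N(L_k;R_N)\cong H^d(C_\infty)$. The same comparison holds after applying $\otimes_{R_N}\Q$.

Since $F_\infty^{\otimes\Sigma}$ is a free resolution of the diagonal bimodule $A_\Sigma$,
\[
C_\infty\cong\mathcal X\Lotimes_{A_\Sigma}A_W
\]
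in the derived category of $A_W$-modules. The image of $\psi$ in $H^d(C_\infty)$ is killed by $J$, so it defines a map $A_W/J\to H^d(C_\infty)$. Base change of $r$, followed by projection to top cohomology, gives a morphism $C_\infty\to(A_W/J)[-d]$. It sends this class to $1$, which proves the first claim. The complex $C_\infty$ is bounded above and $R_N$-free. A further base change along $R_N\to\Q$ therefore proves the second claim in the same way.
\end{proof}

\section{Changes of Coordinate}\label{sec-coordinates}

In this section and the next we work over $R=R_N/(E_1)$. Fix a finite-dimensional graded $\cO_S$-module $M$ with lifts $\nabla_0,\dots,\nabla_{N-2}$ of $\partial_0,\dots,\partial_{N-2}$.

\subsection{Integrating the lifts}
Let $\alpha\colon\cO_S\to\Lambda$ be a ring homomorphism, and use it to form $\Lambda[x]/(f)$. An element $a\in\Lambda[x]/(f)$ of trace zero defines a second homomorphism $\alpha_a\colon\cO_S\to\Lambda$. It sends $f$ to the characteristic polynomial of $a$, and it sends $s\in S$ to $a(\alpha(s))$. This is well defined by the Cayley--Hamilton theorem.

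\begin{lem}\label{lem-transport}
Suppose that $a\equiv x$ modulo a nilpotent ideal $\mathfrak n\subset\Lambda$. Then there is an isomorphism of $\Lambda$-modules $\Lambda\otimes_\alpha M\cong\Lambda\otimes_{\alpha_a}M$ which is the identity modulo $\mathfrak n$.
\end{lem}

\begin{proof}
Put $a_\tau=x+\tau(a-x)$ and $\chi=\alpha_{a_\tau}\colon\cO_S\to\Lambda[\tau]$. Since $\mathfrak n$ is nilpotent, $1,a_\tau,\dots,a_\tau^{N-1}$ is a basis of $\Lambda[\tau][x]/(f)$. The element $a-x$ has trace zero, so
\[
a-x=\sum_{n=0}^{N-2}\gamma_n\bigl(a_\tau^{n+1}-\tfrac1N\tr a_\tau^{n+1}\bigr),\qquad\gamma_n\in\mathfrak n[\tau].
\]
Differentiating $\chi(P_k)=\tr a_\tau^k$ and $\chi(s)=a_\tau(\alpha(s))$ gives
\[
\frac{d}{d\tau}\circ\chi=\sum_n\gamma_n\,\chi\circ\partial_n
\]
on generators, and hence on $\cO_S$. Therefore
\[
\nabla(g\otimes v)=\frac{dg}{d\tau}\otimes v+\sum_n\gamma_ng\otimes\nabla_nv
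\]
is a well-defined $\Lambda$-linear operator on $\Lambda[\tau]\otimes_\chi M$, with $[\nabla,\tau]=1$. On the quotients of the finite $\mathfrak n$-adic filtration it acts by $d/d\tau$, so it is locally nilpotent. By Lemma \ref{lem-taylor}, $\ker\nabla$ maps isomorphically to the fibers at $\tau=0$ and $\tau=1$. These are the two modules in the statement. Modulo $\mathfrak n$, the elements of $\ker\nabla$ are constant in $\tau$.
\end{proof}

\subsection{Elementary modules}

\begin{dfn}\label{def-elementary}
Let $T$ be a nonempty finite set of variables. An $\cO_T$-module is \emph{elementary} if it has a finite presentation with generators $v_k$, for $k\in K$, and relations
\[
\delta_kv_k=0\quad(k\in K),\qquad\sum_k\nu_kv_k=0\quad(\nu\in\mathcal R).
\]
Here $\mathcal R$ is a set of nonzero integer vectors, and each $\delta_k$ is either $0$ or $\Delta(z_k,z_k')$ with $z_k,z_k'\in T$.
\end{dfn}

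Let $V$ be a finite-dimensional $\Q$-vector space. Any quotient of $\cO_T\otimes V$ by elements of the forms $1\otimes v$ and $\Delta(z,z')\otimes v$ is elementary. To see this, keep finitely many of the relations, and take as generators a spanning family of $V$ that includes the vector $v$ of each relation of the second form.

\begin{prop}\label{prop-elementary}
For some $T\supset S$, the module $M$ is an $\cO_S$-module retract of an elementary $\cO_T$-module.
\end{prop}

\begin{proof}
\emph{Step 1: the family of all coordinates.} Let $Z$ be the polynomial ring over $\cO_S$ on the coefficients of the elements
\[
u_j=\sum_{i=0}^{N-1}u_{j,i}x^i\in Z[x]/(f),\qquad0\leq j\leq N.
\]
In $Z\otimes_\Q\cO_S$, write $g^\flat=1\otimes g$ for the second copy of $g\in\cO_S$. Let $f_j$ be the coefficient of $x^j$ in $f$. Let $\mathfrak a\subset Z\otimes_\Q\cO_S$ be the ideal generated by the coefficients of
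\begin{equation}\label{eq-relations}
u_iu_j-u_ku_l\quad(i+j=k+l),\qquad\sum_jf_j^\flat u_j,\qquad u_1(s)-s^\flat u_0(s)\quad(s\in S).
\end{equation}
Put $\Gamma=(Z\otimes_\Q\cO_S)/\mathfrak a$ and
\[
\Mt=\Gamma\otimes_\flat M=(Z\otimes_\Q M)/\mathfrak a(Z\otimes_\Q M).
\]
This is a finitely generated $Z$-module. We regard it as an $\cO_S$-module through $Z$.

The substitution $u_j\mapsto x^j$ defines a homomorphism $Z\to\cO_S$; let $\mathfrak p$ be its kernel. Together with $g^\flat\mapsto g$, the substitution kills \eqref{eq-relations}. So it gives an $\cO_S$-linear map $\rho\colon\Mt\to M$ with $\rho(1\otimes v)=v$ and $\rho(\mathfrak p\Mt)=0$.

\emph{Step 2: $\rho$ has a section.} Let $\Lambda=\Gamma/\mathfrak p^k\Gamma$, and let $\alpha\colon\cO_S\to Z\to\Lambda$ be the structure map. In $\Lambda[x]/(f)$ the element $u_0$ is a unit, and $a=u_1/u_0$ is congruent to $x$ modulo $\mathfrak p$. The relations \eqref{eq-relations} give
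\[
u_j=u_0a^j,\qquad f^\flat(a)=0,\qquad s^\flat=a(s).
\]
As $1,a,\dots,a^{N-1}$ is a basis, $f^\flat$ is the characteristic polynomial of $a$. Thus $\tr a=0$ and $\flat=\alpha_a$. Lemma \ref{lem-transport} gives an $\cO_S$-linear section of $\Mt/\mathfrak p^k\Mt\to M$, for every $k\geq1$.

Choose a finite presentation of $M$. It identifies $\mathrm{Hom}_{\cO_S}(M,\Mt)$ with the kernel of a $Z$-linear map $\phi\colon\Mt^{\oplus p}\to\Mt^{\oplus q}$. Lift the section modulo $\mathfrak p^k$ to $\xi\in\Mt^{\oplus p}$, so that $\phi(\xi)\in\mathfrak p^k\Mt^{\oplus q}$. For large $k$, the Artin--Rees lemma gives $\phi(\xi)=\phi(\xi')$ for some $\xi'\in\mathfrak p\Mt^{\oplus p}$. Then $\xi-\xi'$ is a section $\sigma\colon M\to\Mt$ of $\rho$.

Grade $Z$ and $\Mt$ by degree in the $u_{j,i}$ alone, and write $\sigma=\sum_{i\leq n}\sigma_i$ accordingly, with $n\geq2$. Since $u_{0,0}\equiv1$ modulo $\mathfrak p$, the map $\sum_iu_{0,0}^{n-i}\sigma_i$ is also a section. So $M$ is a retract of the graded piece $\Mt_n$.

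\emph{Step 3: polarization.} Let $T=S\sqcup\{z_1,\dots,z_n\}$, let $b_0,\dots,b_N$ be a basis of $\Q^{N+1}$, and put $V=(\Q^{N+1})^{\otimes n}\otimes_\Q M$. Define an $\cO_S$-linear map $\Theta\colon\cO_T\otimes_\Q V\to Z_n\otimes_\Q M$ by
\[
g_1(z_1)\cdots g_n(z_n)\otimes b_{j_1}\otimes\dots\otimes b_{j_n}\otimes v\longmapsto\prod_i\epsilon(g_iu_{j_i})\otimes v.
\]
The pairing $\epsilon$ is perfect, so $\Theta$ identifies its target with the $S_n$-coinvariants of its source. Let $\cE$ be the quotient of the $\cO_T$-module $\cO_T\otimes V$ by the $S_n$-translates of
\begin{gather*}
\Delta(z_1,z_2)\otimes(b_i\otimes b_j-b_k\otimes b_l)\otimes\beta\otimes v\qquad(i+j=k+l),\\
1\otimes\sum_jb_j\otimes\beta\otimes f_jv,\\
\Delta(z_1,s)\otimes(b_1\otimes\beta\otimes v-b_0\otimes\beta\otimes sv)\qquad(s\in S).
\end{gather*}
Here $v\in M$, and $\beta$ is any tensor in the remaining factors. The module $\cE$ is elementary. By \eqref{eq-counit}, $\Theta$ maps the $\cO_T$-spans of these three families onto the degree $n$ parts of the submodules generated by the three families in \eqref{eq-relations}. Hence $\Mt_n$ is the module of $S_n$-coinvariants of $\cE$. It is a retract of $\cE$, by averaging.
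\end{proof}

\section{Approximation by Networks}\label{sec-approx}

\subsection{Approximable ideals}

\begin{dfn}
A homogeneous ideal $I\subset\cO_V$ is \emph{approximable} if for every $\kappa\geq1$ there are a finite set $W\supset V$, a network ideal $J\subset\cO_W$ containing $I$, and an $\cO_V$-linear map
\[
\lambda\colon\cO_W/J\longrightarrow\cO_V/\bigl(I+(\cO_V)_{>\kappa}\bigr)\qquad\text{with }\lambda(1)=1.
\]
\end{dfn}

Approximable ideals are closed under substitution of variables along any map $V\to V'$: apply $\otimes_{\cO_V}\cO_{V'}$ to the data. They are also closed under finite sums: use disjoint sets of auxiliary variables and multiply the maps $\lambda$. We need two examples.

\begin{lem}\label{lem-conditional}
The ideal $(\Delta(x,x')(w-x))\subset\cO_{x,x',w}$ is approximable.
\end{lem}

\begin{proof}
Adjoin variables $y,y'$ and put $J=(\Delta(x',y))+\Sw(w,y;x,y')$. By Lemma \ref{lem-B},
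\[
\cO_W/J=\cO_{x,x',w}[y]\big/\bigl(\Delta(x',y),\,(x-w)(x-y)\bigr).
\]
Since $\Delta(x',x)\equiv\Delta(x',y)$ modulo $x-y$, the ideal $J$ contains $\Delta(x,x')(w-x)$. Define $\lambda$ by taking the remainder on division by the monic polynomial $\Delta(x',y)$, and then setting $y=x$. The remainder of $(x-y)g(y)$ has the form $(x-y)g(y)-\Delta(x',y)h(y)$. So $\lambda$ sends $(x-w)(x-y)g(y)$ to a multiple of $(x-w)\Delta(x',x)$, as required.
\end{proof}

The second example says that two lists of variables agree as multisets. We connect the lists by a long sequence of shuffles. A polynomial of low degree must leave one shuffle untouched, and we cut the network there.

\begin{lem}\label{lem-shuffle}
Let $V=\{x_1,\dots,x_\ell,y_1,\dots,y_\ell\}$ with $\ell\geq2$. The ideal
\[
I=\Bigl(\sum_ix_i^j-\sum_iy_i^j:j\geq1\Bigr)\subset\cO_V
\]
is approximable.
\end{lem}

\begin{proof}
Let $G$ be the algebra $\cO$ on $\ell$ variables, and let $\pi\in\Q[S_\ell]$ be the averaging idempotent. Call $(1-p)+ps$ a \emph{lazy swap} if $s$ is a transposition and $p\in\Q$. The averaging idempotents of the groups $S_j$ satisfy
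\[
\pi_{j+1}=\pi_j\,\frac{1+j\,(j\ \,j+1)}{j+1}\,\pi_j .
\]
So $\pi=\theta_1\cdots\theta_r$ is a product of lazy swaps. Inverting group elements shows that $\pi=\theta_r\cdots\theta_1$ as well. Repeat this word $2\kappa+5$ times. This gives lazy swaps $\theta_1,\dots,\theta_n$, with transpositions $s_1,\dots,s_n$.

\emph{The network.} Let $W$ consist of layers $\mathbf w^0,\dots,\mathbf w^n$ of $\ell$ variables each, where $\mathbf w^0=\mathbf x$ and $\mathbf w^n=\mathbf y$. Let $J_t$ be generated by the elements $g(\mathbf w^{t-1})-g(\mathbf w^t)$, for $g\in G$ invariant under $s_t$. It is the sum of one switch ideal and of ideals $(w_i^{t-1}-w_i^t)$. Thus $J=\sum_tJ_t$ is a network ideal, and it contains $I$. For $1\leq c\leq2\kappa+5$, \emph{stage $c$} is the set of layers numbered $(c-1)r,\dots,cr$.

\emph{One functional for each stage.} Let $g=g_0(\mathbf w^0)\cdots g_n(\mathbf w^n)$ with $g_t\in G$. For $i\leq j$ define operators on $G$ by
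\[
\Phi_{i,j}=g_i\theta_{i+1}g_{i+1}\cdots\theta_jg_j,\qquad\Phi_{j,i}=g_j\theta_j\cdots g_{i+1}\theta_{i+1}g_i,
\]
where each $g_t$ acts by multiplication. Put
\[
\lambda_c(g)=(\Phi_{0,cr-1}1)(\mathbf x)\cdot(\Phi_{n,cr}1)(\mathbf y)\ \in\ \cO_V/(I+(\cO_V)_{>\kappa}).
\]
This defines a degree-preserving $\cO_V$-linear map on $\cO_W$ with $\lambda_c(1)=1$. It kills $J_t$ for all $t\neq cr$, because $\theta_t$ commutes with multiplication by $s_t$-invariants.

\emph{The functionals agree on untouched stages.} Suppose that $g_t=1$ throughout the stages $c<c'$. Put
\[
i=cr,\qquad j=(c'-1)r,\qquad h=(\Phi_{0,(c-1)r}1)(\mathbf x)\cdot(\Phi_{n,c'r}1)(\mathbf y).
\]
The lazy swaps of an untouched stage multiply to $\pi$, and symmetric elements commute with all of our operators. Hence
\[
\lambda_{c'}(g)=(\pi\Phi_{i,j}1)(\mathbf x)\cdot h,\qquad\lambda_c(g)=(\pi\Phi_{j,i}1)(\mathbf y)\cdot h.
\]
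Multiplications and lazy swaps are self-adjoint for the pairing $(u,u')\mapsto\pi(uu')$ on $G$. So $\pi\Phi_{i,j}1=\pi\Phi_{j,i}1$. This element is symmetric, so its values at $\mathbf x$ and $\mathbf y$ agree modulo $I$. Thus $\lambda_c(g)=\lambda_{c'}(g)$.

\emph{Gluing.} The algebra $\cO_W$ is $\cO_V$-free on the monomials $u$ in the inner layers with all exponents less than $N$. If $\deg u\leq\kappa$, then $u$ touches at most $2\kappa$ stages; set $\lambda(u)=\lambda_c(u)$ for any untouched stage $c$. If $\deg u>\kappa$, set $\lambda(u)=0$, which equals $\lambda_c(u)$ for every $c$. Then $\lambda$ preserves degrees, and it agrees with $\lambda_c$ on every polynomial that does not touch stage $c$.

It remains to show that $\lambda(uq)=0$ when $q$ is one of the generators of $J_t$. If $\deg u>\kappa$, this holds for degree reasons. Otherwise $u$ and the layers $t-1$ and $t$ touch at most $2\kappa+4$ stages. For an untouched stage $c$ we have $t\neq cr$, and so $\lambda(uq)=\lambda_c(uq)=0$.
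\end{proof}

\subsection{Simulating elementary modules}

\begin{prop}\label{prop-simulate}
Let $\cE$ be an elementary $\cO_T$-module, graded with its generators in degree $1$, and let $\kappa\geq2$. There are $W\supset T$ and a network ideal $J\subset\cO_W$ such that the projection $\cE\to\cE/\cE_{>\kappa}$ factors $\cO_T$-linearly through $\cO_W/J$.
\end{prop}

\begin{proof}
Use the notation of Definition \ref{def-elementary}, choosing $z_k\in T$ arbitrarily when $\delta_k=0$. Let $V$ consist of $T$ and of new variables $w_{k,i}$, for $k\in K$ and $1\leq i\leq\kappa$. Put
\[
p_{k,j}=\sum_{i=1}^\kappa(w_{k,i}^j-z_k^j).
\]
Let $I\subset\cO_V$ be generated by
\[
\delta_k(w_{k,i}-z_k)\quad(\text{all }k,i),\qquad\sum_k\nu_kp_{k,j}\quad(\nu\in\mathcal R,\ j\geq1).
\]
For fixed $\nu$, the second family equates the power sums of two lists of variables of the same length. So $I$ is approximable, by Lemmas \ref{lem-conditional} and \ref{lem-shuffle}. The assignment $v_k\mapsto p_{k,1}$ respects the relations of $\cE$ modulo $I$. We obtain $\cO_T$-linear maps
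\[
\cE\longrightarrow\cO_W/J\xrightarrow{\ \lambda\ }\cO_V/(I+(\cO_V)_{>\kappa})
\]
whose composite sends $v_k$ to $p_{k,1}$. It now suffices to find an $\cO_T$-linear map from the last module to $\cE/\cE_{>\kappa}$ that sends $p_{k,1}$ to $v_k$.

The group $H=(S_\kappa)^K$ acts on $\cO_V$ by permuting the second indices. The invariant ring $\cO_V^H$ has an $\cO_T$-basis consisting of products, over $k$, of monomial symmetric polynomials in the $w_{k,i}$. These are indexed by partitions with at most $\kappa$ parts, all less than $N$. The corresponding products of power sums also form a basis, since the change of basis is triangular with respect to the number of parts. In degrees $\leq\kappa$ the bound on the number of parts is vacuous. Therefore the map from the polynomial ring
\begin{equation}\label{eq-stable}
\cO_T[\,p_{k,j}:k\in K,\ 1\leq j<N\,]\longrightarrow\cO_V^H
\end{equation}
is bijective in degrees $\leq\kappa$.

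Let $\Omega$ be the square-zero extension $\cO_T\oplus\cE$, modulo its elements of degree $>\kappa$. By \eqref{eq-stable} there is a graded $\cO_T$-algebra homomorphism $\varphi\colon\cO_V^H\to\Omega$ with
\[
\varphi(p_{k,1})=v_k,\qquad\varphi(p_{k,j})=0\quad(2\leq j<N).
\]
Let $\mathrm{av}\colon\cO_V\to\cO_V^H$ be the average over $H$. We claim that $\varphi\circ\mathrm{av}$ kills $I$.

For any $j$, let $c_j\in R$ be the coefficient of $x$ in the remainder of $x^j$ modulo $f$. Then $\varphi(p_{k,j})=c_jv_k$. So the invariant $\sum_k\nu_kp_{k,j}$ maps to $c_j\sum_k\nu_kv_k=0$, and all its multiples are killed.

Next let $g'=\mathrm{av}(g\cdot(w_{k,i}-z_k))$ be homogeneous of degree $\leq\kappa$. It vanishes when $w_{k,1},\dots,w_{k,\kappa}$ are all set equal to $z_k$. By \eqref{eq-stable}, it lies in the ideal of $\cO_V^H$ generated by $p_{k,1},\dots,p_{k,N-1}$. Hence $\varphi(g')\in\cO_Tv_k$, and $\varphi(\delta_kg')=0$. This proves the claim.

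The required map is $\varphi\circ\mathrm{av}$, followed by the projection $\Omega\to\cE/\cE_{>\kappa}$.
\end{proof}

\begin{thm}\label{thm-algebra}
Let $M$ be a finite-dimensional graded $\cO_S$-module to which $\partial_1,\dots,\partial_{N-2}$ lift. Then $M$ is an $\cO_S$-module retract of $\cO_W/J$, for some $W\supset S$ and some network ideal $J$.
\end{thm}

\begin{proof}
By Proposition \ref{prop-elementary}, $M$ is a retract of an elementary module $\cE$. Some power of the ideal $R_{>0}$ kills $M$, and $\cE$ is finitely generated over $R$. So the retraction $\cE\to M$ kills $\cE_{>\kappa}$ for large $\kappa$. By Proposition \ref{prop-simulate}, the identity of $M$ then factors through $\cO_W/J$.
\end{proof}

\section{Realization}\label{sec-proofs}

\subsection{Proofs of the main results}
Put $S=\{x_1,\dots,x_m\}$.

\begin{lem}\label{lem-graded}
If a finitely generated graded module $M$ is a retract of a homology group $\mathcal H$ of a link, in either theory, then $M$ occurs in that theory.
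\end{lem}

\begin{proof}
Decompose the inclusion $\sigma$ and the projection $\rho$ into finitely many homogeneous components. Then $\sum_i\rho_{-i}\sigma_i=\mathrm{id}_M$. So $M$ is a graded summand of a finite sum of distinct shifts of $\mathcal H$. Adding $k$ unmarked split unknots replaces $\mathcal H$ by a sum of its shifts, among which are $k(N-1)+1$ consecutive ones. Take $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ordinary}]
For $n\geq0$, the derivation $\wgen_n$ preserves $(E_1,\dots,E_N)$. By (F3) it lifts to ordinary homology, and hence to every graded summand.

Conversely, suppose that $\wgen_1,\dots,\wgen_{N-2}$ lift to $M$. Viewed as an $\cO_S$-module, $M$ has lifts of $\partial_1,\dots,\partial_{N-2}$. By Theorem \ref{thm-algebra} it is a retract of some $\cO_W/J$. Applying $\otimes_R\Q$ shows that it is a retract of $\Ab_W/J$. Theorem \ref{thm-wiring} and Lemma \ref{lem-graded} finish the proof.
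\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-linear}]
Fact (F3) gives (1)$\Rightarrow$(2). Lifts pass to summands, which gives (2)$\Rightarrow$(3).

Assume (3). Then each $\partial_n$ with $n\leq N-2$ lifts to $M$. The lift commutes with $E_1$, so it descends to $M/E_1M$. This quotient is finite-dimensional by the hypothesis on the support. By Theorem \ref{thm-algebra}, it is an $\cO_S$-module retract of some $\cO_W/J$.

Put $\tau=-E_1/N$, so that $\wgen_{-1}\tau=1$. Lemma \ref{lem-taylor} identifies $\ker\wgen_{-1}\subset A_S$ with $\cO_S$, and $A_S$ with $\cO_S[\tau]$. Let $M'$ be any finitely generated graded $A_S$-module with a lift of $\wgen_{-1}$. The lift lowers degree, so it is locally nilpotent. The same lemma gives
\[
M'\cong\Q[\tau]\otimes(M'/E_1M')
\]
as $\cO_S[\tau]$-modules. This applies to $M$. It also applies to $A_W/J$, because $\wgen_{-1}$ preserves Hopf and switch ideals. Hence $M$ is an $A_S$-module retract of $A_W/J$. Theorem \ref{thm-wiring} and Lemma \ref{lem-graded} give (1).
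\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-order}]
Every $\wgen_n$ preserves $\mathfrak m$. So lifts on $M$ descend to $M/\mathfrak m^kM$, and Theorem \ref{thm-linear} applies. Conversely, if $M/\mathfrak m^kM$ occurs, then it has lifts. Given a finite presentation of $M$, a lift of $\wgen_n$ is a choice of images of the generators, subject to finitely many equations in bounded degrees. For large $k$, the modules $M$ and $M/\mathfrak m^kM$ agree in those degrees, so the equations have a solution in $M$.
\end{proof}

\subsection{Examples}
A derivation that lifts to a module preserves its annihilator. For a cyclic module this condition is also sufficient.

\begin{exa}
Consider $\Ab_2/(x_1-cx_2)$ with $c\in\Q$. Modulo the relation, $\wgen_n(x_1-cx_2)=(c-c^{n+1})x_2^{n+1}$. So this module occurs in Khovanov homology for every $c$. For $N\geq3$, it occurs in $\gl_N$-homology exactly when $c\in\{0,1\}$.
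\end{exa}

\begin{exa}
If an $\Ab_m$-module is concentrated in two consecutive degrees, the zero map lifts $\wgen_n$ for all $n\geq1$. So every $m$-tuple of linear maps between two finite-dimensional rational vector spaces occurs as a tuple of basepoint operators, for every $N$.
\end{exa}

\begin{exa}
Let $N=3$ and $m=0$. Write $R_3=\Q[E_1,p_2,p_3]$, where $p_j=\sum_i(X_i-E_1/3)^j$. Modulo $E_1$ we have $\partial_1p_2=2p_3$ and $\partial_1p_3=p_2^2/2$. Hence $R_3/(p_2^2,p_3)$ occurs in $R_3$-linear homology, while $R_3/(p_2,p_3^2)$ does not.
\end{exa}

\section{Future Directions}\label{sec-future}

\subsection{Modules of larger support}
Rose and Wedrich decompose the homology at any point of $\mathrm{Spec}\,R_N$ into tensor products, with one factor for each distinct root of $f$ \cite{RoW16}. We expect this decomposition to extend to a formal neighborhood of the point. That would restrict the possible modules wherever $f$ has two distinct multiple roots, which requires $N\geq4$. We have not proved this restriction. It is natural to ask whether, together with the Witt lifts, it characterizes all summands of $R_N$-linear homology.

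\subsection{Knots}
Each auxiliary variable in a network is a separate link component. On the homology of a knot all basepoint operators agree, so a realization theorem for knots needs a different construction.

\subsection{Other coefficients and prescribed actions}
Sections \ref{sec-coordinates} and \ref{sec-approx} divide by factorials, so the criterion may change in positive characteristic. It also remains open which $\Witt$-representations, as opposed to underlying modules, are summands of link homology.

\end{document}
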